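# RATES OF CONVERGENCE IN THE INVARIANCE PRINCIPLE FOR SEMIMARTINGALE REFLECTING BROWNIAN MOTIONS

Claude

*Autonomous unpublished manuscript*

*Approximations by semimartingale reflecting Brownian motions (SRBMs) rest on an invariance principle: a process that obeys the equations of an SRBM up to small errors is close to it in distribution. Under the completely-$\mathcal S$ condition, where the Skorokhod problem may have many solutions, this principle has come with no error bound. We prove that the error is always at most a power of the size of the perturbation. The result is a coupling of whole paths, and it holds for reflecting diffusions in convex polyhedrons and in curved domains with corners, in every dimension. For constant coefficients in a polyhedron we give a formula for the exponent of the weak error and prove that it is exact when the drift is zero. The exponent is a gap between two spectral quantities of the tangent cones, and it can be arbitrarily small. We deduce rates of convergence for an Euler scheme and for multiclass priority networks in heavy traffic.*

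*AMS subject classifications.* 60F17, 60J60, 60K25, 65C30.

## 1. Introduction

An SRBM is usually a substitute for something less tractable, such as a heavily loaded network. Anyone who makes this substitution needs to know that it is correct in the limit, and also how large the error is before the limit is reached.

The first question is well understood. In an orthant, an SRBM exists from every starting point exactly when the reflection matrix is completely-$\mathcal S$, and it is then unique in law [23, 26]. Dai and Williams [11] treated convex polyhedrons. Williams [27] proved an invariance principle in the orthant, and Kang and Williams [20] proved one in piecewise smooth domains, given uniqueness in law. For uniqueness in curved domains see [9, 14]. These invariance principles are proved by tightness and identification of the limit, so they give no rate.

Known rates depend on additional structure. When the Skorokhod map is Lipschitz, as in [17], errors in the input pass directly to the output. This gives strong approximations for single class and feedforward networks [6, 19] and rates for Euler schemes [10]. In smooth domains one can instead use smooth solutions of the associated boundary value problem [22]. Neither method is available under the completely-$\mathcal S$ condition alone. Bass and Burdzy [3] showed that pathwise uniqueness can fail in the quadrant, and solutions of the boundary value problem may have arbitrarily small Hölder exponent. To our knowledge, no rate was known under this condition even for constant coefficients in the quadrant.

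We prove three results. Call $Z$ a *$\delta$-solution* if it satisfies the defining conditions of the reflecting diffusion $W$ up to errors of size $\delta$ (Definition 2.1).

First, there is $\kappa_0>0$ such that every $\delta$-solution can be coupled with $W$ so that

$$\mathbb P\Big\{\sup_{t\le \delta^{-\kappa_0}}|Z(t)-W(t)|>\delta^{\kappa_0}\Big\}\le C\delta^{\kappa_0}.$$

This is Theorem 4.3. Uniqueness in law is not assumed; it follows on letting $\delta\to0$.

Second, for constant coefficients in a polyhedron, the weak error, measured on solutions of the Dirichlet and Poisson problems, is $O(\delta^\kappa)$ for every $\kappa$ below

$$\kappa^*=\min\big\{1,\ \min(\lambda-\alpha)\big\}. \tag{1}$$

The inner minimum is over the tangent cones at the edges and corners. The exponent $\alpha$ governs the probability of escaping from the apex of such a cone, and $\lambda$ is the least growth rate of a nonaffine harmonic function in it. We show that $\kappa^*>0$ always (Lemma 4.3 and Theorem 4.1).

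Third, when the drift is zero this bound fails for every $\kappa>\kappa^*$ (Theorem 4.2). Already in the quadrant, both $\kappa^*$ and the best $\kappa_0$ can be arbitrarily small (Section 5.3).

The mechanism is as follows. A $\delta$-solution makes about $\delta^{-\alpha}$ visits to the $\delta$-neighborhood of a corner, and an error made during one visit changes a test function by about $\delta^{\lambda}$. We prove that $\lambda>\alpha$ and sum these errors over all scales, by induction on the number of faces that meet.

Several ideas are borrowed. The Krein–Rutman theorem was applied to the hitting operator of a cone by Kwon and Williams [21] and Taylor and Williams [26], who used it to prove uniqueness. The passage from a Liouville theorem to an estimate by rescaling follows [1, 24], and the iteration of difference quotients is as in [5]. The compactness we need is supplied by the invariance principle of [20].

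Our smoothness and transversality assumptions are stronger than those in [20]. We do not claim that $\kappa_0$ is optimal. The exponent $\kappa^*$ describes the worst case over all $\delta$-solutions, and a particular approximation may do better.

Sections 2 and 3 contain definitions and assumptions. The main results are proved in Section 4 and applied in Section 5. Three auxiliary lemmas are in the Appendix.

### 1.1. Notation, terminology and preliminaries

We write $B_r(x)$ for the closed ball, $A'$ for a transpose and $A:B=\operatorname{tr}(A'B)$. The oscillation of a path on an interval $I$ is $\operatorname{Osc}(\cdot,I)$. For a function $u$ on a state space, $\operatorname{osc}_Bu$ is its oscillation on the part of $B$ in that space. The norm $\|g\|_\beta$ is the sum of the supremum norm and the $\beta$-Hölder seminorm. The positive constants $C,c$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Processes are right continuous with left limits. For a process $Z$, set

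$$\tau_r=\inf\{t:|Z(t)-Z(0)|\ge r\}.$$

## 2. Definition of an approximate solution

Let $\mathcal I$ be a finite set. Let $G=\{x\in\mathbb R^d:\psi_i(x)>0,\ i\in\mathcal I\}$ be a nonempty domain with closure $\overline G=\{\psi_i\ge0,\ i\in\mathcal I\}$. Put

$$n^i=\nabla\psi_i,\qquad F_i=\overline G\cap\{\psi_i=0\},\qquad \mathcal I(x)=\{i:\psi_i(x)=0\}.$$

We are given a drift $\mu(\cdot)$, a covariance $\Gamma(\cdot)$ and reflection fields $\gamma^i(\cdot)$. Write $\mathcal L=\frac12\Gamma:D^2+\langle\mu,\nabla\rangle$.

**Definition 2.1.** Let $\delta\ge0$. An adapted $\overline G$-valued process $Z$ is a *$\delta$-solution* if

$$Z(t)=Z(0)+M(t)+\int_0^t\mu(Z(s))\,ds+\sum_{i\in\mathcal I}\int_{(0,t]}\gamma^i(Z(s-))\,dY_i(s)+e(t), \tag{2}$$

where $M,Y,e$ are adapted, start from zero, and satisfy the following almost surely.

(i) $\operatorname{Osc}(e,[0,\infty))\le\delta$, and the jumps of $M$ and of each $Y_i$ have size at most $\delta$.

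(ii) $Y_i$ is nondecreasing and increases only when $\psi_i(Z)\le\delta$.

(iii) $M$ and $MM'-N$ are martingales, for an adapted matrix process $N$ that starts from zero and has nonnegative definite increments. The difference $V=N-\int_0^\cdot\Gamma(Z(s))\,ds$ satisfies $\operatorname{Osc}(V,[0,\infty))\le\delta^2$.

If these conditions hold on $[0,\zeta]$ for a stopping time $\zeta$, we call $Z$ a $\delta$-solution *up to $\zeta$*.

A $0$-solution is a reflecting diffusion, and it is an SRBM when $\mu$ and $\Gamma$ are constant. Definition 2.1 is a quantitative form of Assumption 4.1 and Proposition 4.1(II) of [20]. Errors that are small only with high probability are handled by the choice of $\zeta$. No Markov property is required of $Z$.

We realize $\delta$-solutions on path space. Given the past at a finite stopping time, the shifted process is again a $\delta$-solution. Every estimate below therefore also holds conditionally, and we use this without comment.

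## 3. Assumptions on the domain and the coefficients

Fix $\beta\in(0,1)$. The following hold throughout.

**(A1)** The functions $\nabla\psi_i$, $D^2\psi_i$, $\gamma^i$, $D\gamma^i$, $\mu$ and $\Gamma$ have finite $\|\cdot\|_\beta$ norms, and $\Gamma$ is uniformly positive definite.

**(A2)** Either (a) the $\psi_i$ are affine and none can be omitted from the description of $\overline G$, or (b) $G$ is bounded and $\{n^i(x):i\in\mathcal I(x)\}$ is linearly independent at each $x\in\partial G$.

**(A3)** There is $a>0$ such that for each $x\in\partial G$ there are probability vectors $b(x),c(x)$ on $\mathcal I(x)$ with

$$\Big\langle\sum_i b_i(x)n^i(x),\gamma^j(x)\Big\rangle\ge a,\qquad \Big\langle\sum_i c_i(x)\gamma^i(x),n^j(x)\Big\rangle\ge a,\qquad j\in\mathcal I(x).$$

Assumption (A3) is (A5) of [20]. In an orthant with constant directions it is the completely-$\mathcal S$ condition [23]. We speak of *constant data* when (A2)(a) holds and $\mu,\Gamma,\gamma^i$ are constant.

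There is $s_0>0$ such that, for $x\in\overline G$ and $J\subset\mathcal I$,

$$\max_{i\in J}\psi_i(x)\le s\le s_0\ \Longrightarrow\ \text{some } z\in\overline G\cap B_{Cs}(x)\text{ has }\mathcal I(z)\supset J. \tag{3}$$

In case (a) this is Hoffman's bound [18]; see also [20, Lemma A.3]. In case (b), use the active $\psi_i$ as local coordinates and cover $\partial G$ by finitely many charts.

Let $\Sigma_m=\{x\in\overline G:|\mathcal I(x)|\ge m\}$. The distance to the empty set is taken to be infinite.

## 4. Quantitative invariance principle

### 4.1. Tangent cones and rescaled limits

For $z\in\overline G$ let $\mathfrak m(z)=\big(\Gamma(z),(n^i(z),\gamma^i(z))_{i\in\mathcal I(z)}\big)$. The closure $\mathcal M_J$ of $\{\mathfrak m(z):\mathcal I(z)=J\}$ is compact, and we call its elements *models*. A model $\mathfrak m=(\Gamma,(n^i,\gamma^i)_{i\in J})$ defines constant data with zero drift in the cone

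$$K=\{y:\langle n^i,y\rangle\ge0,\ i\in J\}.$$

By (A2), this description is minimal. Moreover, each set of constraints active at a point of $K$ equals $\mathcal I(x)$ for points $x$ arbitrarily near any $z$ with $\mathcal I(z)=J$. Hence every model inherits (A3). We use the following known facts about a model.

**Proposition 4.1** ([11, Theorem 1.3]; [20, Theorem 5.4 and Proposition 4.1]). *From each $y\in K$ there is an SRBM, with a unique law $P^{\mathfrak m}_y$. These laws are strong Markov and weakly continuous in $y$.*

*Suppose that $W^n=W^n(0)+M^n+\sum_i\gamma^iY^n_i+e^n$, with all terms adapted, and that:*

- *$W^n(0)\to y$, and $e^n\to0$ in probability, uniformly on compact intervals;*
- *the $M^n$ are martingales, bounded in $L^2$ at each time, that converge in law to Brownian motion with covariance $\Gamma$;*
- *for constants $\delta_n\to0$, $W^n$ stays within $\delta_n$ of $K$, and $Y_i^n$ is nondecreasing from zero, has jumps at most $\delta_n$, and increases only within $\delta_n$ of the $i$th face.*

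*Then $W^n$ converges in law to $P_y^{\mathfrak m}$.*

By uniqueness, these laws are invariant under Brownian scaling. They also have the following *support property*. If $\varphi:[0,1]\to K$ is continuous, $\varphi(0)=y$ and $\varphi(t)\in K^\circ$ for $t>0$, then every uniform neighborhood of $\varphi$ has positive $P^{\mathfrak m}_y$-probability. Indeed, the occupation time formula for $\langle n^i,W\rangle$ shows that $W$ spends no time on $\partial K$. So with positive probability $W$ is in $K^\circ$ at a small fixed time and has barely moved. From there it is a Brownian motion until it hits $\partial K$, and it can follow a path in the convex set $K^\circ$ close to $\varphi$.

Given $\mathfrak m\in\mathcal M_J$, call $(z,\rho)$ *$\varepsilon$-conical* if

$$\mathcal I(z)=J,\qquad|\mathfrak m(z)-\mathfrak m|\le\varepsilon,\qquad0<\rho\le\varepsilon,\qquad\psi_j(z)\ge\rho/\varepsilon\quad(j\notin J).$$

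**Lemma 4.1.** (a) *Let $x_n\in\overline G$ and $r_n\downarrow0$. Along a subsequence there are a model $\mathfrak m$ and points $z_n=x_n+O(r_n)$ such that $(z_n,r_n)$ is $\varepsilon_n$-conical with $\varepsilon_n\to0$.*

(b) *Let $(z_n,r_n)$ be $\varepsilon_n$-conical with $\varepsilon_n\to0$. Let $Z^n$ be $\delta_n$-solutions with $\delta_n/r_n\to0$, and put $\widehat Z^n(t)=(Z^n(r_n^2t)-z_n)/r_n$. If $\widehat Z^n(0)\to y$, then $\widehat Z^n$ converges in law to $P_y^{\mathfrak m}$.*

*Proof.* (a) Along a subsequence, each ratio $\psi_i(x_n)/r_n$ is either bounded or tends to infinity. Apply (3) to the set $J$ of bounded indices, and use the compactness of $\mathcal M_J$.

(b) Rescale $M^n$ and $Y^n$ in the same way as $Z^n$. For $i\in J$, the functions

$$r_n^{-1}\psi_i(z_n+r_ny),\qquad\gamma^i(z_n+r_ny),\qquad\Gamma(z_n+r_ny)$$

converge locally uniformly to $\langle n^i,y\rangle$, $\gamma^i$ and $\Gamma$. Choose $R_n\to\infty$ so slowly that the errors are $o(1/R_n)$ on $B_{2R_n}(0)$, and so that no $Y_j^n$ with $j\notin J$ can increase there.

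Take the inner product of (2) with the vector $\sum_i b_in^i$ given by (A3) for the model. Until $\widehat Z^n$ leaves $B_{R_n}(0)$, this gives

$$\sum_i\widehat Y_i^n(t)\le C\big(R_n+t+|\widehat M^n(t)|\big).$$

Replacing the reflection fields by the constants $\gamma^i$ therefore changes the equation by a term that vanishes in probability. The rescaled drift also vanishes.

After the exit time, continue with the model SRBM from the nearest point of $K$. The martingale part converges by the martingale central limit theorem [15, Theorem 7.1.4]. The support conditions in Proposition 4.1 follow from Hoffman's bound for $K$. Thus the modified process converges to $P^{\mathfrak m}_y$. The exit times then tend to infinity in probability, so $\widehat Z^n$ has the same limit. ∎

**Lemma 4.2.** *There is $c>0$ such that, if $r\le c$ and $\delta\le cr$, every $\delta$-solution satisfies*

$$\mathbb P\{\tau_r>cr^2\}\ge\tfrac12,\qquad \mathbb E\tau_r\le r^2/c. \tag{4}$$

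*Moreover, for $s\ge0$ and $k\ge1$,*

$$\mathbb P\{\operatorname{Osc}(Z,[s,s+r^2])>kr\}\le Ce^{-ck}. \tag{5}$$

*Proof.* If the first bound failed for $c=1/n$ for every $n$, Lemma 4.1 would contradict the continuity of the limiting paths. In the same way, the support property shows that $Z$ moves by $2r$ within time $r^2$ with probability bounded below. Iteration gives the second bound.

Finally, consider the successive times after $s$ at which $Z$ has moved by $r$. By (4) and the Azuma–Hoeffding inequality, the $k$th occurs before $s+ckr^2/4$ with probability at most $e^{-k/8}$. The jumps of $Z$ are $O(\delta)$, so (5) follows. ∎

### 4.2. Two exponents of a cone

By Lemma A.1 there is a strong Markov family $\{P_x\}$ of laws of $0$-solutions. Fix one, and denote its coordinate process by $W$.

Bounded Borel functions $u,g$ on $\overline G\cap B_r(x)$ form a *test pair* on that ball if

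$$u(y)=\mathbb E_y\Big[u(W(\tau))+\int_0^\tau g(W(s))\,ds\Big]$$

for each $y$ in the ball and each bounded stopping time $\tau$ not exceeding the hitting time of $\partial B_r(x)$. For example, the expected payoff of $W$ at its exit from a region, plus a running payoff $g$, gives a test pair on each ball in that region. We measure the size of a test pair by

$$\omega(x,r)=\operatorname{osc}_{B_r(x)}u+r^2\|g\|_\beta .$$

By Lemma A.2, $u$ is Hölder continuous with some exponent $\theta_0>0$. That lemma and (5) apply to each model as well, and there they hold at all radii by scaling.

For the rest of this subsection, fix $\mathfrak m\in\mathcal M_J$ with $|J|\ge2$, and let $W$ be its SRBM. A continuous function $v$ of polynomial growth on $K$ is *harmonic* if $v(W)$ is a martingale from every starting point. Define

$$\lambda(\mathfrak m)=\sup\{\theta\le2:\text{ every harmonic }v\text{ with }v(y)=O(1+|y|^\theta)\text{ is affine}\}.$$

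By Lemma A.3, an affine harmonic function satisfies $\langle\gamma^i,\nabla v\rangle=0$ for all $i\in J$.

By (A3) we can choose $b_i>0$ so that $\ell(y)=\sum_{i\in J}b_i\langle n^i,y\rangle$ has $\ell(\gamma^j)>0$ for all $j\in J$. Then $\ell(W)$ is a nondegenerate Brownian motion plus a nondecreasing process. The *apex* $K_0=K\cap\{\ell=0\}$ is a linear space of codimension at least two, and the laws $P_y^{\mathfrak m}$ are invariant under translation by $K_0$. Let $\sigma_t$ be the hitting time of $\{\ell=t\}$.

**Lemma 4.3.** *There is $\alpha(\mathfrak m)\in[0,1)$ such that*

$$P^{\mathfrak m}_y\{\sigma_R<\sigma_0\}\asymp R^{-\alpha(\mathfrak m)}\qquad(\ell(y)=1,\ R\ge1). \tag{6}$$

*Furthermore, $\lambda(\mathfrak m)>\alpha(\mathfrak m)$.*

*Proof.* The set $S=K\cap K_0^\perp\cap\{\ell=1\}$ is compact. Regard $f\in C(S)$ as a $K_0$-invariant function on $K\cap\{\ell=1\}$, and define

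$$\mathcal Tf(y)=\mathbb E_y\big[f(W(\sigma_2)/2);\ \sigma_2<\sigma_0\big],\qquad y\in S.$$

By Lemma A.2, $\mathcal T$ is compact on $C(S)$. By the support property, $\mathcal Tf>0$ on $S$ whenever $f\ge0$ and $f\ne0$.

The Krein–Rutman theorem [12, Theorem 19.3] says that the spectral radius $\varrho$ of such an operator is a positive, algebraically simple eigenvalue. Its eigenfunction $\phi$ is strictly positive, and all other eigenvalues have smaller modulus. So if $\Pi$ is the spectral projection onto $\phi$, there is $\varrho'<\varrho$ with

$$\|\mathcal T^k(I-\Pi)\|\le C\varrho'^k.$$

Clearly $\varrho\le1$. Write $\varrho=2^{-\alpha(\mathfrak m)}$. By scaling, $P^{\mathfrak m}_y\{\sigma_{2^k}<\sigma_0\}=\mathcal T^k1(y)\asymp\varrho^k$, which proves (6).

Optional stopping gives

$$2\,\mathcal T1(y)=1+\sum_j\ell(\gamma^j)\,\mathbb E_yY_j(\sigma_0\wedge\sigma_2).$$

The sum is positive, because a free Brownian motion can leave $K$ while $\ell$ stays near $1$. Hence $\varrho\ge\min_S\mathcal T1>1/2$, and so $\alpha(\mathfrak m)<1$.

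Choose $\theta\in(\alpha(\mathfrak m),1)$ with $2^\theta\varrho'<1$. Let $v=O(1+|y|^\theta)$ be harmonic, with $v(0)=0$. We show that $v=0$.

For $w\in K_0$, the difference $\Delta_wv=v(\cdot+w)-v$ is harmonic. Lemma A.2 gives

$$\sup_{B_R(0)}|\Delta_wv|=O(R^{\theta-\theta_0}),\qquad R\to\infty. \tag{7}$$

Repeating this, we find that $\Delta_w^kv=0$ once $k\theta_0>\theta$. Thus $j\mapsto v(y+jw)$ is a polynomial of sublinear growth, hence a constant. So $v$ is $K_0$-invariant and vanishes on $K_0$.

Put $v_k=v(2^k\cdot)|_S$. Optional stopping gives $v_k=\mathcal Tv_{k+1}$. Therefore

$$\|(I-\Pi)v_k\|=\|\mathcal T^j(I-\Pi)v_{k+j}\|\le C\varrho'^j2^{(k+j)\theta}\to0\qquad(j\to\infty).$$

So $v_k$ is a multiple of $\phi$. But $0=v(0)=\mathbb E_0v(W(\sigma_{2^k}))$ and $\phi>0$, so $v_k=0$ for every $k$. Optional stopping now gives $v=0$. ∎

For constant data there are finitely many models. We define $\kappa^*$ by (1), with the inner minimum taken over the models with $|J|\ge2$. Lemma 4.3 shows that $\kappa^*>0$.

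### 4.3. Estimates near an edge or corner

We now return to $\overline G$. Fix $\mathfrak m\in\mathcal M_J$ with $|J|\ge2$. With the weights $b_i$ chosen above, write $\ell=\sum_{i\in J}b_i\psi_i$ on $\overline G$. Under the rescaling of Lemma 4.1, this converges to the linear function $\ell$ of the model.

**Lemma 4.4.** *Let $\alpha>\alpha(\mathfrak m)$. There are $\varepsilon,C>0$ with the following property. Let $(z,\rho)$ be $\varepsilon$-conical, let $Z$ be a $\delta$-solution starting in $B_\rho(z)$, and let $\sigma$ be its exit time from this ball. If $t>0$ and $\delta/\varepsilon\le t\le\rho$, then*

$$\mathbb E\int_0^\sigma1_{\{\ell(Z(s))\le t\}}\,ds\le Ct^2(\rho/t)^\alpha .$$

*Proof.* By (6), fix $L>1$ so that $P_y^{\mathfrak m}\{\sigma_{2L}<\sigma_0\}>L^{-\alpha}$ whenever $\ell(y)=1$.

We claim that there is $\eta\in(0,1)$ such that the following holds for all $\varepsilon\le\eta$. From any $x\in B_\rho(z)$ with $t'=\ell(x)>0$ and $t'\ge\delta/\varepsilon$, the process $\ell(Z)$ exceeds $Lt'$ before it falls to $\eta t'$, with probability at least $L^{-\alpha}$.

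If not, take counterexamples with $\eta=1/n$. By (3) there are points $z_n'$ within $Ct_n'$ of $x_n$ such that $(z_n',t_n')$ is $o(1)$-conical. Apply Lemma 4.1(b) along a subsequence. Any path with $\sigma_{2L}<\sigma_0$ keeps $\ell$ bounded away from zero until after it exceeds $L$. The Skorokhod representation and Fatou's lemma then contradict the choice of $L$. This proves the claim.

Since $\ell\le C\rho$ on $B_\rho(z)$, at most $1+\log_L(C\rho/t)$ applications of the claim lead out of the ball. So, from a point with $\ell\ge t/\eta$, the process leaves $B_\rho(z)$ before $\ell$ falls to $t$ with probability at least $c(t/\rho)^\alpha$.

Now fix $\eta$ and decrease $\varepsilon$. The same compactness argument, with the support property, applies from any point of $B_\rho(z)$ with $\ell\le t/\eta$. It shows that the level $t/\eta$ is reached within time $t^2$ with probability bounded below. Hence each passage from $\{\ell\le t\}$ to $\{\ell\ge t/\eta\}$, stopped at $\sigma$, has mean duration at most $Ct^2$. By the previous paragraph, the expected number of such passages is at most $C(\rho/t)^\alpha$. ∎

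Let $0<\theta<\lambda(\mathfrak m)$ with $\theta\neq1$. We allow $\theta>1$ only for constant data. Set $\mathcal P=\{0\}$ if $\theta<1$, and $\mathcal P=\{p:\langle p,\gamma^i\rangle=0,\ i\in J\}$ if $\theta>1$. For $p\in\mathcal P$ put

$$u_p=u-\langle p,\cdot\rangle,\qquad g_p=g+\langle p,\mu\rangle.$$

If $(u,g)$ is a test pair on a ball that meets only faces indexed by $J$, then so is $(u_p,g_p)$.

**Lemma 4.5.** *There are $\varepsilon,C>0$ with the following property. If $(z,\rho)$ is $\varepsilon$-conical, $(u,g)$ is a test pair on $B_\rho(z)$ and $0<s\le\rho$, then some $p\in\mathcal P$ satisfies*

$$\operatorname{osc}_{B_s(z)}u_p\le C(s/\rho)^\theta\omega(z,\rho),\qquad|p|\le C\omega(z,\rho)/\rho .$$

*Proof.* Normalize so that $\omega(z,\rho)=1$. Let $f(s)=\min_{p\in\mathcal P}\operatorname{osc}_{B_s(z)}u_p$, attained at $p(s)$, and put

$$\Theta(s)=\sup_{s\le t\le\rho}(\rho/t)^\theta f(t).$$

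When $\theta>1$, the domain is a cone near $z$. Then $|p(\rho)|\le C/\rho$, and $|p(t)-p(t')|\le Cf(t')/t$ for $t\le t'\le2t$. Summing over dyadic scales gives

$$|p(s)|\le\frac{C(1+\Theta(s))}{\rho},\qquad\operatorname{osc}_{B_{Rs}(z)}u_{p(s)}\le C\,\Theta(s)\Big(\frac{Rs}{\rho}\Big)^{\theta}\quad(1\le R\le\rho/s). \tag{8}$$

These bounds are immediate when $\theta<1$. It therefore suffices to bound $\Theta$.

Suppose that this is impossible. Then there are $1/n$-conical pairs $(z_n,\rho_n)$, test pairs $(u_n,g_n)$ and radii $s_n$ such that

$$\Theta_n(s_n)\to\infty,\qquad(\rho_n/s_n)^\theta f_n(s_n)\ge\Theta_n(s_n)/2.$$

Since $f_n\le1$, we have $s_n/\rho_n\to0$. With $p_n=p_n(s_n)$, define

$$v_n(y)=\frac{u_n(z_n+s_ny)-u_n(z_n)-s_n\langle p_n,y\rangle}{f_n(s_n)} .$$

By (8), $\operatorname{osc}_{B_R(0)}v_n\le CR^\theta$ for $1\le R\le\rho_n/s_n$. The source term of $v_n$, in rescaled time, is $O((s_n/\rho_n)^{2-\theta})$ and so tends to zero.

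By Lemma A.2, a subsequence of $v_n$ converges locally uniformly to a function $v=O(1+|y|^\theta)$ on $K$. Apply the test pair identity at time $t$, stopped on leaving $B_R(0)$. By Lemma 4.1 it passes to the limit for all but countably many $R$. Letting $R\to\infty$ and using (5), we get $v(y)=\mathbb E_yv(W(t))$ for the model. So $v$ is harmonic.

Since $\theta<\lambda(\mathfrak m)$, the function $v$ is affine, and its gradient lies in $\mathcal P$. This contradicts $\min_{p\in\mathcal P}\operatorname{osc}_{B_1(0)}(v_n-\langle p,\cdot\rangle)=1$. ∎

### 4.4. The weak error

**Theorem 4.1 (Weak error).** *There are $\kappa\in(0,\beta)$ and $C,\Lambda\ge2$ with the following property. Let $0<\Lambda\delta\le r\le1/\Lambda$, let $Z$ be a $\delta$-solution starting from $x$, and let $(u,g)$ be a test pair on $B_{\Lambda r}(x)$. Then every stopping time $\tau\le\tau_r$ satisfies*

$$\Big|\mathbb E\Big[u(Z(\tau))-u(x)+\int_0^\tau g(Z(s))\,ds\Big]\Big|\le C\Big(\frac\delta r\Big)^{\kappa}\omega(x,\Lambda r). \tag{9}$$

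*For constant data, $\kappa$ may be any positive number below $\min(\beta,\kappa^*)$.*

*Proof.* For each model with $|J|\ge2$, choose

$$\alpha(\mathfrak m)<\alpha<\theta<\min(\lambda(\mathfrak m),1).$$

Let $\varepsilon_{\mathfrak m}$ be small enough for Lemmas 4.4 and 4.5. Cover each $\mathcal M_J$ by finitely many of the balls with center $\mathfrak m$ and radius $\varepsilon_{\mathfrak m}/2$. Take $\kappa<\beta$ smaller than each of the finitely many differences $\theta-\alpha$. For constant data we may instead fix $\kappa<\min(\beta,\kappa^*)$ first, and then choose $\alpha>\alpha(\mathfrak m)$ and $\theta<\lambda(\mathfrak m)$, $\theta\ne1$, with $\theta-\alpha>\kappa$.

Let $(H_m)$ be the assertion of the theorem under the extra hypothesis $\operatorname{dist}(x,\Sigma_m)\ge\Lambda r$. We prove $(H_m)$ by induction on $m\ge2$. The case $m=|\mathcal I|+1$ is the theorem.

*Step 1: proof of $(H_2)$.* Rescale so that $r=1$, and normalize so that $\omega(x,\Lambda r)=1$. By Lemma A.3, $u-u(x)$ agrees on $\overline G\cap B_2(x)$ with a function $v$ of bounded $C^{2,\beta}(\mathbb R^d)$ norm. There $\mathcal Lv=-g$, and $\langle\gamma^i,\nabla v\rangle=0$ on $F_i$.

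By (3), at most one $Y_i$ can increase before $\tau$. Lemma 4.2 gives $\mathbb E\tau\le C$, so the total variations of $N$ and $V$ on $[0,\tau]$ have bounded means. Taking the inner product of (2) with $n^i$ at a nearby point of $F_i$ gives $\mathbb EY_i(\tau)\le C$.

Apply Itô's formula to $v(X)$, where $X=Z-e$. The integrand of $dY_i$ is $O(\delta)$. The jump remainders contribute $O(\mathbb E\sum|\Delta X|^{2+\beta})=O(\delta^\beta)$. The difference $[X]-[M]$ has mean total variation $O(\delta)$, and $[M]-N$ is a martingale. Hence the expectation in (9) equals

$$\tfrac12\,\mathbb E\int_{(0,\tau]}D^2v(X(s-)):dV(s)+O(\delta^\beta).$$

Let $h$ be a mollification of $D^2v$ at scale $\delta$. Then $|h-D^2v|\le C\delta^\beta$, $\|h\|_\beta\le C$ and $\|h\|_{C^2}\le C\delta^{\beta-2}$. So we may replace $D^2v$ by $h$ above. Integration by parts gives

$$\int_{(0,\tau]}h(X(s-)):dV=h(X(\tau)):V(\tau)-\int_{(0,\tau]}V(s-):dh(X)-\sum_{s\le\tau}\Delta h(X):\Delta V.$$

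The first term is $O(\delta^2)$. By Itô's formula, $h(X)$ is a martingale plus a process of mean total variation $O(\delta^{\beta-2})$. Since $|V|\le\delta^2$, the second term has mean $O(\delta^\beta)$. So does the third, because $|\Delta h(X)|\le C\delta^\beta$. This proves $(H_2)$.

*Step 2: reduction to one model.* Assume $(H_m)$ with constant $\Lambda_m$. Let $\operatorname{dist}(x,\Sigma_{m+1})\ge\Lambda r$, where $\Lambda$ will be chosen last. Write $\omega=\omega(x,\Lambda r)$.

If $\operatorname{dist}(x,\Sigma_m)\ge\Lambda_mr$, then $(H_m)$ applies. Otherwise choose $z\in\Sigma_m$ within $\Lambda_mr$ of $x$, and let $J=\mathcal I(z)$. Then $|J|=m$, and (3) gives $\psi_j(z)\ge c\Lambda r$ for $j\notin J$.

Put $\rho=C_1\Lambda_mr$, where $C_1$ is a large constant independent of $\Lambda$. If $\Lambda$ is large enough, there is one model $\mathfrak m$ of the finite cover such that $(z',\rho)$ is $\varepsilon_{\mathfrak m}$-conical for every $z'\in\Sigma_m\cap B_\rho(z)$. We use the $\alpha,\theta,\ell$ of this model. By (3), $\ell\asymp\operatorname{dist}(\cdot,\Sigma_m)$ on $\overline G\cap B_{\rho/2}(z)$.

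Choose a small constant $\eta$ and then a large constant $\Lambda'$. Take $\Lambda\ge\Lambda'$ and put $t_*=\Lambda'\delta$. Define $\tau^0=0$ and

$$t_k=\max\{\ell(Z(\tau^k)),t_*\},\qquad\tau^{k+1}=\inf\{s>\tau^k:|Z(s)-Z(\tau^k)|\ge\eta t_k\}.$$

We consider only those $k$ with $\tau^k<\tau$. The constants are chosen so that $\ell(Z)$ changes by at most $t_k/2$ during the $k$th step. They also ensure that, whenever $\ell(Z(\tau^k))\ge t_*$, the hypotheses of $(H_m)$ hold at $Z(\tau^k)$ with radius $\eta t_k$.

*Step 3: the error in one step.* Let $z_k$ be a point of $\Sigma_m$ nearest to $Z(\tau^k)$. The ball $B_{t_k+\Lambda_m\eta t_k}(Z(\tau^k))$ lies in $B_{C_2t_k}(z_k)$ for a constant $C_2$. We take $C_1$ so large that $C_2t_k\le\rho/4$. Lemma 4.5 gives $p_k\in\mathcal P$, depending only on $Z(\tau^k)$, with $|p_k|\le C\omega/\rho$ and

$$\operatorname{osc}_{B_{C_2t_k}(z_k)}u_{p_k}+t_k^2\|g_{p_k}\|_\beta\le C(t_k/\rho)^\theta\omega . \tag{10}$$

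Here we used $\theta\le2$ and $\rho\le\Lambda r\le1$.

Consider the increment of $u_{p_k}(Z)+\int g_{p_k}(Z)\,ds$ over $(\tau^k,\tau^{k+1}\wedge\tau]$. Its conditional mean given the past at $\tau^k$ is bounded in absolute value by

$$C(\delta/t_k)^\kappa(t_k/\rho)^\theta\omega . \tag{11}$$

If $\ell(Z(\tau^k))\ge t_*$, this follows from $(H_m)$ and (10). Otherwise $t_k=\Lambda'\delta$, and it follows directly from (10) and (4).

The linear parts need attention only when $\theta>1$, in which case the data are constant. Since $\langle p_k,\gamma^i\rangle=0$ for $i\in J$, the linear part in step $k$ is a martingale increment plus $\langle p_k,e(\tau^{k+1}\wedge\tau)-e(\tau^k)\rangle$. By summation by parts, these last terms add up to at most

$$\delta\max_k|p_k|+\delta\sum_k|p_{k+1}-p_k| .$$

The first term is $O(\omega\delta/\rho)$. The bounds (10) for $k$ and $k+1$ both hold on a ball of radius comparable to $t_k$ inside $G$. Hence $\delta|p_{k+1}-p_k|\le C(\delta/t_k)(t_k/\rho)^\theta\omega$, which is again bounded by (11).

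*Step 4: summation.* Let $t=2^jt_*$ with $j\ge0$. A step with $t_k\in[t,2t)$ takes place in $\{\ell\le3t\}\cap B_\rho(z)$. By (4), it lasts at least $ct^2$ with conditional probability at least $1/2$. Lemma 4.4 therefore bounds the expected number of these steps by $C(\rho/t)^\alpha$.

Summing (11), we find that the left side of (9) is at most

$$C\omega\Big(\frac\delta\rho\Big)^\kappa\sum_{t=2^jt_*\le\rho}\Big(\frac t\rho\Big)^{\theta-\alpha-\kappa}+\frac{C\omega\delta}{\rho}\le C\Big(\frac\delta r\Big)^\kappa\omega .$$

This proves $(H_{m+1})$. ∎

Now let $u,g$ be bounded on $\overline G$ and form a test pair on every ball. Apply (9) with $r=1/\Lambda$ between the successive times at which $Z$ moves by $r$. By (4), the expected number of these times before $t$ is at most $C(1+t)$. So for $0<\delta\le1$,

$$\Big|\mathbb E\Big[u(Z(t))-u(Z(0))+\int_0^tg(Z(s))\,ds\Big]\Big|\le C(1+t)\,\delta^\kappa\,(\|u\|_\infty+\|g\|_\beta). \tag{12}$$

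For $\delta$ bounded away from zero this inequality is trivial.

### 4.5. Optimality of the exponent

For constant data, (A1) holds with every $\beta<1$. The next theorem thus shows that $\kappa^*$ is the exact threshold in (9).

**Theorem 4.2 (Optimality).** *Suppose that the data are constant and $\mu=0$. If $\kappa>\kappa^*$, there are no constants $C,\Lambda$ for which* (9) *holds, even if only pairs with $g=0$ are allowed.*

*Proof.* Suppose that (9) holds with exponent $\kappa$. Near an interior point, take $u$ linear and let $e$ make one jump of size $\delta$. This shows that $\kappa\le1$.

Next fix a model with $|J|\ge2$ and $\lambda(\mathfrak m)<2$, and let $\theta\in(\lambda(\mathfrak m),2)$. It suffices to show that $\kappa\le\theta-\alpha(\mathfrak m)$.

The data agree with the model near a point $z$ with $\mathcal I(z)=J$. By scaling, (9) gives

$$|\mathbb Ev(Z(\tau_R))-v(y)|\le C'R^{\theta-\kappa}\qquad\text{for all large }R, \tag{13}$$

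whenever $v=O(1+|y|^\theta)$ is harmonic on $K$ and $Z$ is a $\delta$-solution for the model starting from $y$. The constant $C'$ depends on $v$, $\delta$ and $y$.

Choose such a $v$ that is not affine. If $\Delta_wv$ is not affine for some $w\in K_0$, replace $v$ by $\Delta_wv$. By (7) this can happen only finitely often. So we may assume that every $\Delta_wv$ is affine. Since affine harmonic functions have zero derivative along each $\gamma^i$, the functions $D_iv=\langle\gamma^i,\nabla v\rangle$ on $K^\circ$ are then $K_0$-invariant.

They cannot all vanish. If they did, $v$ would be constant along the direction $\sum_ic_i\gamma^i$, which lies in $K^\circ$ by (A3). It would then extend to a solution of $\Gamma:D^2v=0$ on $\mathbb R^d$ with subquadratic growth, and so would be affine.

After changing the sign of $v$ and rescaling, we therefore have $D_iv\ge c$ on a set $U=B+K_0$, for some $i$ and some closed ball $B\subset K^\circ\cap\{\ell<1\}$.

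By Girsanov's theorem, construct $Z$ by adding the drift $\gamma^i1_U$ to the model SRBM. Start it from a point $y$ with $\ell(y)=1$. If the extra drift is counted as part of $Y_i$, then $Z$ is a $\delta$-solution with $\delta=\max_B\langle n^i,\cdot\rangle$. The same change of measure gives

$$\mathbb Ev(Z(\tau_R))-v(y)=\mathbb E\int_0^{\tau_R}(1_UD_iv)(Z(s))\,ds\ge c\,\mathbb E\int_0^{\tau_R}1_U(Z(s))\,ds. \tag{14}$$

Split the path into cycles, in each of which $\ell(Z)$ goes from $1$ to $2$ and back to $1$. On the way up, $Z$ spends mean time at least $c$ in $U$ before it has moved a fixed distance. This follows from the support property, weak continuity, the compactness of $S$ and the boundedness of the added drift.

On the way back there is no added drift. By (6), a cycle reaches the level $R$ with probability at most $CR^{-\alpha(\mathfrak m)}$. So with probability at least $3/4$, at least $cR^{\alpha(\mathfrak m)}$ cycles start before $\sigma_R$.

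The process $\ell(Z)$ is a Brownian motion plus $\sum_j\ell(\gamma^j)Y_j$. Hence $\mathbb E\sigma_R\le CR^2$ and $\mathbb E\sum_jY_j(\sigma_R)\le CR$, and therefore $\mathbb E\sup_{s\le\sigma_R}|Z(s)-y|\le CR$. For a large constant $C_3$, it follows that with probability at least $1/2$ these cycles all start before $\tau_{C_3R}$.

Thus (14), with $2C_3R$ in place of $R$, is at least $cR^{\alpha(\mathfrak m)}$. Comparison with (13) gives $\kappa\le\theta-\alpha(\mathfrak m)$. ∎

### 4.6. Invariance principle with a polynomial rate

**Theorem 4.3 (Quantitative invariance principle).** *Assume* (A1)–(A3). *There are $\kappa_0>0$ and $C$, depending only on the data, with the following property. Let $0<\delta\le1$, and let $Z$ be a $\delta$-solution up to $\zeta$ with initial law $\nu$. On an extension of the probability space there is a process $W$ with law $P_\nu=\int P_x\,\nu(dx)$ such that*

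$$\mathbb P\Big\{\sup_{t\le\zeta\wedge\delta^{-\kappa_0}}|Z(t)-W(t)|>\delta^{\kappa_0}\Big\}\le C\delta^{\kappa_0}. \tag{15}$$

*In particular, every $0$-solution with initial law $\nu$ has law $P_\nu$.*

*Proof.* Continue $Z$ after $\zeta$ as a $0$-solution. We may thus assume that $\zeta=\infty$, and also that $\delta$ is small. Decrease $\beta$ so that $\beta\le\theta_0$, and take $\kappa$ from Theorem 4.1 for this $\beta$.

For $q\ge1$ and bounded Borel $f$, let

$$U_qf(x)=\mathbb E_x\int_0^\infty qe^{-qt}f(W(t))\,dt.$$

By the strong Markov property, $(U_qf,\ q(f-U_qf))$ is a test pair on every ball. Lemma A.2 gives $\|U_qf\|_\beta\le Cq\|f\|_\infty$. Insert this pair in (12), multiply by $qe^{-qt}$ and integrate. For an independent exponential time $S_1$ of rate $q$, we obtain

$$|\mathbb Ef(Z(S_1))-\mathbb EU_qf(Z(0))|\le Cq^2\delta^\kappa\|f\|_\beta . \tag{16}$$

Take $q=\delta^{-\kappa/9}$, $T=q^{1/4}$ and $k_0=\lceil qT\rceil$. Let $0=S_0<S_1<\cdots$ be the times of an independent Poisson process of rate $q$. Let $\Phi(x_0,\dots,x_{k_0})$ be bounded by one and $1$-Lipschitz for the maximum norm. Define $\Phi_{k_0}=\Phi$ and

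$$\Phi_k(x_0,\dots,x_k)=U_q\big[\Phi_{k+1}(x_0,\dots,x_k,\cdot)\big](x_k).$$

By induction, $\Phi_k$ is $1$-Lipschitz in $(x_0,\dots,x_{k-1})$ and has $\|\cdot\|_\beta$ norm at most $Cq$ in $x_k$. Apply (16) conditionally at each $S_k$ and add. This gives

$$\big|\mathbb E\Phi\big((Z(S_k))_{k\le k_0}\big)-\mathbb E_\nu\Phi\big((W(S_k))_{k\le k_0}\big)\big|\le Ck_0q^3\delta^\kappa\le Cq^{-4}.$$

The Prokhorov distance is at most a constant times the square root of the bounded Lipschitz distance. By Strassen's theorem [13, Section 11.6], the two sampled vectors can therefore be coupled to within $Cq^{-2}$, outside an event of probability $Cq^{-2}$. Extend this to a coupling of the two paths, each with its own Poisson times.

Put $h=q^{-1/4}$. By Kolmogorov's inequality, $\max_{k\le k_0}|S_k-k/q|\le h$ outside an event of probability $Cq^{-1/4}$. By (5), neither path oscillates by more than $Ch^{1/4}$ on any subinterval of $[0,T+1]$ of length $3h$, outside an event of probability $C(T/h)\exp(-ch^{-1/4})$.

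Hence $\sup_{t\le T}|Z(t)-W(t)|\le Cq^{-1/16}$ with probability at least $1-Cq^{-1/4}$. This proves (15) for any $\kappa_0<\kappa/144$. A $0$-solution is a $\delta$-solution for every $\delta>0$, which gives the last assertion. ∎

## 5. Applications and an example

### 5.1. An Euler scheme and long run averages

The following scheme requires no solution of a complementarity problem. Its construction uses only Section 3.

Let $h>0$, and let $\xi_1,\xi_2,\dots$ be independent and uniform on $\{-1,1\}^d$. Given $Z_k=x\in\overline G$, put

$$x'=x+h\mu(x)+\sqrt h\,\Gamma(x)^{1/2}\xi_{k+1}.$$

If $x'\in\overline G$, set $Z_{k+1}=x'$. Otherwise use (3) to choose, measurably, a point $z$ within $CL_2\sqrt h$ of $x$ with $\mathcal I(z)\supset\{i:\psi_i(x)\le L_2\sqrt h\}$. Then set

$$Z_{k+1}=x'+L_1\sqrt h\sum_{i\in\mathcal I(z)}c_i(z)\gamma^i(x).$$

Take $L_1$ large, then $L_2$ much larger, and then $h$ small. By (A3), the added term raises each $\psi_i$ with $i\in\mathcal I(z)$ by at least $aL_1\sqrt h/2$. The other faces are too far away to be crossed. So $Z_{k+1}\in\overline G$.

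The process $Z^h(t)=Z_{\lfloor t/h\rfloor}$ is a $C\sqrt h$-solution, with $e$ and $V$ of order $h$. Theorem 4.3 gives it the pathwise rate $h^{\kappa_0/2}$ under a suitable coupling. The next theorem gives the rate $h^{\kappa/2}$ for its long run averages.

**Theorem 5.1.** *Suppose that $G$ is bounded, and let $\kappa$ be as in Theorem 4.1. Then $W$ has a unique stationary distribution $\pi$. For every $\delta$-solution with $0<\delta\le1$, and every $t\ge1$,*

$$\Big|\frac1t\,\mathbb E\int_0^tf(Z(s))\,ds-\pi(f)\Big|\le C\|f\|_\beta\Big(\delta^\kappa+\frac1t\Big).$$

*Proof.* By Lemma A.2, $U_1$ is a compact Markov operator on $C(\overline G)$. Suppose that $U_1u=u$. Then $u(W)$ is a martingale, and it is constant when started from a maximum point of $u$. Since $W$ spends no time on $\partial G$, the maximum is attained in $G$. There $\mathcal Lu=0$, so $u$ is constant by the strong maximum principle.

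By the Fredholm alternative, $U_1$ has a unique invariant probability $\pi$, which is then the unique stationary distribution. Moreover, if $\pi(f)=0$, the equation $u-U_1u=U_1f$ has a solution with $\|u\|_\infty\le C\|f\|_\infty$. Then $(u,f)$ is a test pair on every ball, and (12) applies. ∎

### 5.2. Multiclass priority networks

Consider an open network of $d$ single server stations under a preemptive static priority policy. Arrivals are Poisson with rate vector $\xi^n=\xi+n^{-1/2}\hat\xi$. Services are exponential with rates $s_k$, and the routing matrix $\mathsf P$ has spectral radius less than one. The network starts empty.

Put $D=(I-\mathsf P')\operatorname{diag}(s)$. Assume that the entries of $t^*=D^{-1}\xi$ are positive and sum to one at each station. Write $l\succeq k$ if class $l$ is served at the station of class $k$ with at least its priority. Let $L$ be the set of lowest priority classes, one for each station, and let $H$ be the set of the other classes.

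Let $T_k(t)$ be the time devoted to class $k$. The queue length vector is

$$Q(t)=\xi^nt-DT(t)+\mathsf M(t),$$

where $\mathsf M$ is a martingale with bounded jumps whose bracket is linear in $(\xi^nt,T(t))$. Let $\Gamma_0t$ be the value of this bracket at $(\xi t,t^*t)$. The matrix $\Gamma_0$ is positive definite, because every class has a route out of the network.

Put $U_k(t)=\sum_{l\succeq k}(t_l^*t-T_l(t))$. Then $U_L$ is the vector of idle times, and $D(t^*t-T)=AU$ for a fixed matrix $A$. Assume that $A_{HH}$ is invertible, and set

$$\Psi q=q_L-A_{LH}A_{HH}^{-1}q_H,\qquad \mathsf R=A_{LL}-A_{LH}A_{HH}^{-1}A_{HL}.$$

A *fluid solution* is a Lipschitz pair $(q,\bar T)$ with $q(t)=q(0)+\xi t-D\bar T(t)\ge0$ and $\bar T$ nondecreasing from zero. For each $k$, the function $t-\sum_{l\succeq k}\bar T_l(t)$ must be nondecreasing and increase only when $\sum_{l\succeq k}q_l=0$. We assume:

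**(F)** There is $t_0$ such that $q_H(t_0)=0$ for every fluid solution on $[0,t_0]$ with $|q_H(0)|\le1$.

Conditions of this kind, together with the completely-$\mathcal S$ property, are used to prove limit theorems without rates in [4, 7].

**Theorem 5.2.** *Assume* (F), *and suppose that $\mathsf R$ is completely-$\mathcal S$. Let $W$ be the SRBM in $\mathbb R^d_+$, started from zero, with drift $\Psi\hat\xi$, covariance $\Psi\Gamma_0\Psi'$ and reflection matrix $\mathsf R$. There are $\kappa_1>0$ and couplings of $\widehat Q(t)=n^{-1/2}Q(nt)$ with $W$ such that*

$$\mathbb P\Big\{\sup_{t\le n^{\kappa_1}}\big(|\widehat Q_L(t)-W(t)|+|\widehat Q_H(t)|\big)>n^{-\kappa_1}\Big\}\le Cn^{-\kappa_1}.$$

*Proof.* Put $m=n^{1/4}$. By Bernstein's inequality for martingales, outside an event of probability $Cn^2\exp(-cm^{1/3})$, the martingale $\mathsf M$ oscillates by at most $m^{2/3}$ on each subinterval of $[0,n^2]$ of length $t_0m$.

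On this event, and for large $n$, the bound $|Q_H(s)|\le m$ implies $|Q_H(s+t_0m)|\le m$. Otherwise, scale space and time by $m$ and pass to a subsequential limit. Any coordinate in $L$ that diverges can be given a large finite initial value. The limit is a fluid solution that contradicts (F). Hence $|\widehat Q_H|\le C_1n^{-1/4}$ on $[0,n^{1/4}]$ on this event.

With hats denoting diffusion scaling,

$$\widehat Q_L(t)=\Psi\widehat{\mathsf M}(t)+\Psi\hat\xi\,t+\mathsf R\,\widehat U_L(t)+A_{LH}A_{HH}^{-1}\widehat Q_H(t),$$

$$n^{-1}T(nt)-t^*t=n^{-1/2}D^{-1}\big(\hat\xi t+\widehat{\mathsf M}(t)-\widehat Q(t)\big).$$

Let $\zeta$ be the first time that $|\widehat Q_H|>C_1n^{-1/4}$ or $t+|\widehat Q_L|+|\widehat{\mathsf M}|\ge n^{1/4}$. Up to $\zeta$, the last term of the first equation is $O(n^{-1/4})$. By the second equation, so is the error in the bracket. Thus $\widehat Q_L$ is a $\delta$-solution up to $\zeta$ with $\delta=Cn^{-1/8}$, and Theorem 4.3 applies.

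It remains to check that $\zeta>\delta^{-\kappa_0}$ with high probability. We may assume that $\kappa_0\le1/2$. By (5) and Doob's inequality, the suprema of $|W|$ and $|\widehat{\mathsf M}|$ on $[0,\delta^{-\kappa_0}]$ have means $O(n^{1/16})$. So both are below $n^{1/4}/4$ outside an event of probability $Cn^{-3/16}$. Together with (15) and the bound on $\widehat Q_H$, this excludes $\zeta\le\delta^{-\kappa_0}$ outside an event of polynomially small probability. ∎

### 5.3. There is no universal exponent

In the quadrant take $\mu=0$, $\Gamma=I$, $\gamma^1=(1,q)'$ and $\gamma^2=(q,1)'$, with $q>1$. The reflection matrix has positive entries, so it is completely-$\mathcal S$. Let

$$\lambda_q=\frac4\pi\arctan\frac1q,\qquad v(y)=|y|^{\lambda_q}\sin\big(\lambda_q(\arg y-\pi/4)\big).$$

Away from the origin, $\Delta v=0$, and $\langle\gamma^i,\nabla v\rangle=0$ on $F_i$. The radius $|W|$ solves the equation of a two-dimensional Bessel process with an additional outward push, so $W$ avoids the origin at positive times. Hence $v$ is harmonic. It is not affine, so $\kappa^*\le\lambda_q$, which tends to zero as $q\to\infty$.

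The exponent in (15) also degenerates. Let $W$ start from $0$ and $W'$ from $(\delta,0)'$. The process $((W_1'-\delta)^+,W_2')'$ is a $\delta$-solution starting from $0$. So (15) couples $W$ and $W'$ to within $\varepsilon=2\delta^{\kappa_0}$, outside an event of probability $O(\varepsilon)$.

The increments of $|W|$ dominate those of a Brownian motion. Therefore $|W|$ passes from $1-\varepsilon$ to $1+\varepsilon$ within time $\varepsilon^{4/3}$, outside an event of probability $O(\varepsilon^{1/3})$. By (5), the exit points of $W$ and $W'$ from the unit disc then differ by $O(\varepsilon^{1/3})$ in mean.

On the other hand, $v$ is Lipschitz on the unit arc, and its means at the two exit points differ by $|v(\delta,0)|=c\delta^{\lambda_q}$. Hence $\kappa_0\le3\lambda_q$.

## Appendix: Auxiliary lemmas

The proofs below use only Section 3, Section 4.1 and the construction of $Z^h$ in Section 5.1.

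**Lemma A.1.** *There is a Borel strong Markov family $\{P_x:x\in\overline G\}$ of laws of $0$-solutions.*

*Proof.* Let $Z^n$ be $\delta_n$-solutions with $\delta_n\to0$ and $Z^n(0)\to x$. The $Z^n$ are $C$-tight by (5), and the $M^n$ are $C$-tight by Aldous's criterion.

On any ball of small fixed radius, (3) and (A3) provide a bounded vector whose inner product is at least $a/2$ with every $\gamma^i$ that can act there. While $Z^n$ stays in such a ball, (2) then bounds the increments of $Y^n$ by a constant times those of $Z^n$, $M^n$ and time, plus $C\delta_n$. So the $Y^n$ are $C$-tight.

As in the proof of [20, Theorem 4.3], every limit point satisfies (2) with $e=0$, and satisfies Definition 2.1(ii) with $\delta=0$. The two martingale properties pass to the limit by uniform integrability. So every limit point is a $0$-solution.

Applied to the Euler scheme, this proves existence. Applied with $\delta_n=0$, it shows that the sets of laws of $0$-solutions from $x$ are compact and upper semicontinuous in $x$. These sets are convex, and they are stable under conditioning and concatenation at stopping times. Krylov's selection argument [25, Section 12.2] now gives the family. See also [8] for selection in constrained problems. ∎

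**Lemma A.2.** *There are $\theta_0,r_0,C>0$ such that every test pair on $B_r(x)$, with $x\in\overline G$ and $r\le r_0$, satisfies*

$$\operatorname{osc}_{B_s(x)}u\le C(s/r)^{\theta_0}\big(\operatorname{osc}_{B_r(x)}u+r^2\|g\|_\infty\big),\qquad s\le r.$$

*Proof.* By iteration, it suffices to find $c>0$ such that, for $r\le c$,

$$\operatorname{osc}_{B_{r/2}(x)}u\le(1-c)\operatorname{osc}_{B_r(x)}u+r^2\|g\|_\infty/c.$$

If there is no such $c$, then there are $r_n\to0$ and test pairs on $B_{r_n}(x_n)$ with $0\le u_n\le1$ and $r_n^2\|g_n\|_\infty\to0$. There are also points $y_n,y_n'\in B_{r_n/2}(x_n)$ with $u_n(y_n)\to1$ and $u_n(y_n')\to0$.

Rescale as in Lemma 4.1. Fix a point interior to both $K$ and the limit of the rescaled balls. In the interior, $W$ is a uniformly elliptic diffusion. By the Krylov–Safonov estimate [2, Section V.7], there is a small ball $B$ about the chosen point on which the rescaled $u_n$ eventually oscillate by at most $1/2$.

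By Lemma 4.1 and the support property, the processes from $y_n$ and $y_n'$ hit $B$ before leaving the large ball with probability bounded below. The source term is negligible by (4). The test pair identity then forces $\sup_Bu_n\to1$ and $\inf_Bu_n\to0$, a contradiction. ∎

**Lemma A.3.** *There are $\Lambda,C$ with the following property. Let $x\in\overline G$, $r\le1/\Lambda$ and $\operatorname{dist}(x,\Sigma_2)\ge\Lambda r$. Let $(u,g)$ be a test pair on $B_{\Lambda r}(x)$ with $\|g\|_\beta<\infty$. On $\overline G\cap B_{2r}(x)$, the function $u$ is $C^{2,\beta}$ and satisfies $\mathcal Lu=-g$, with $\langle\gamma^i,\nabla u\rangle=0$ on $F_i$. The function $y\mapsto u(x+ry)-u(x)$ extends from the rescaled set to a function with $C^{2,\beta}(\mathbb R^d)$ norm at most $C\omega(x,\Lambda r)$.*

*Proof.* By (3), at most one face meets $B_{10r}(x)$, and its reflection field is uniformly oblique by (A3). Once the regularity and the equations are known, the norm bound follows from the local Schauder estimates and the extension lemma [16, Corollary 6.3, Lemmas 6.29 and 6.37].

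To prove the regularity near a point, take a small $C^{2,\beta}$ domain $O\subset G$ that agrees with $G$ in a ball $B$ about that point. Take a $C^{1,\beta}$ inward oblique field $\gamma$ on $\partial O$ that agrees with $\gamma^i$ in $B$. Let $\chi\ge0$ be smooth and vanish exactly on the concentric ball $B'$ of half the radius.

By Lemma A.2, $u$ is Hölder continuous with exponent $\beta'=\min(\beta,\theta_0)$. By [16, Theorem 6.31 and the remarks following it], there are $v_k\in C^{2,\beta'}(\overline O)$ with

$$\mathcal Lv_k=-g+(1+k\chi)(v_k-u)\ \text{ in }O,\qquad\langle\gamma,\nabla v_k\rangle=0\ \text{ on }\partial O.$$

The maximum principle gives $|v_k|\le\|u\|_\infty+\|g\|_\infty$. By Itô's formula,

$$\exp\Big(-\int_0^t(1+k\chi(W(s)))\,ds\Big)\,(u-v_k)(W(t))$$

is a martingale until the exit time $\tau$ from $B$. For $y\in\overline G\cap B'$, it follows that

$$|u(y)-v_k(y)|\le C\,\mathbb E_y\exp\Big(-k\int_0^\tau\chi(W(s))\,ds\Big)\to0.$$

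In $B'$ the equation for $v_k$ does not depend on $k$. The local Schauder estimates therefore show that $u$ is $C^{2,\beta'}$ near the chosen point and satisfies the stated equations. In particular $u$ is locally Lipschitz, so the argument can be repeated with $\beta$ in place of $\beta'$. ∎
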